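\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Fourier interpolation with the zeros of\\ $L$-functions of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a non-redundant Fourier interpolation formula from the nontrivial zeros of an arbitrary $L$-function. If the degree is $d$ and the conductor is $q$, a function of Gelfand--Shilov type is recovered from its values at the zeros and the values of its Fourier transform at the points $\pm(4\pi)^{-1}\log(q(m/d)^d)$, $m\geq 1$, after finitely many of these points have been changed. Moreover, we determine the exact number of points which are needed. In particular, the Dedekind zeta functions and the standard $L$-functions of $GL(n)$ all admit formulas of the kind found by Bondarenko, Radchenko and Seip for the Riemann zeta function.
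\end{abstract}

\section{Introduction}

The aim of this paper is to attach a Fourier interpolation formula to the zeros of every $L$-function. Such a formula recovers a function from discrete samples of the function and of its Fourier transform. It is called non-redundant if no sample can be omitted. Radchenko and Viazovska \cite{RV} found a formula with the nodes $\pm\sqrt{m}$, and Bondarenko, Radchenko and Seip \cite{BRS} found one in which the function is sampled at the zeros of the Riemann zeta function. The method of \cite{BRS} combines contour integration with modular integrals for the theta group, and strengthens Knopp's abundance principle \cite{Knopp}.

We first recall \cite[Theorem 1.1]{BRS}. For a nontrivial zero $\rho$ of $\zeta$, let $n(\rho)$ be its multiplicity and put $\tau_\rho=(\rho-\frac12)/i$. There are entire functions $u_m$, $v_{\rho,j}$ and a sequence $t_n\to\infty$ such that
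\begin{align}
\label{eqn:BRS}
f(\tau)=\sum_{m=1}^\infty \hat f\Bigl(\frac{\log m}{4\pi}\Bigr)u_m(\tau)
+\lim_{n\to\infty}\sum_{0<\im\rho\leq t_n}\sum_{j<n(\rho)}f^{(j)}(\tau_\rho)v_{\rho,j}(\tau)
\end{align}
for $|\im\tau|<\frac12$. Here $f$ is any even function which is holomorphic in a strip $|\im\tau|<\frac12+\varepsilon$, and for which the integrals of $(1+|\tau|)|f(\tau)|$ over horizontal lines are bounded. The formula is non-redundant.

The paper \cite{BRS} also treats other $L$-functions, including those of Dirichlet, but its method rests on two special features. First, the gamma factor must be the one produced by a modular integral, that is, essentially a single gamma function. Second, a Dirichlet series whose frequencies are the nodes is divided by the $L$-function, so the frequencies must be stable under multiplication by positive integers. In degree $d$, the density of the zeros calls for frequencies proportional to $m^{d/2}$, and these are stable only if $2/d$ is an integer. Thus the first feature is absent for Maass forms, and the second is absent in every degree $d>2$.

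There are also analytic methods which use no modular forms. Kulikov, Nazarov and Sodin \cite{KNS} gave nearly matching conditions for uniqueness and non-uniqueness, and Lysen \cite{Lysen} obtained uniqueness for pairs of sequences with the same asymptotics as in (\ref{eqn:BRS}). Their uniqueness theorems require real nodes with a bound on every gap, so they do not apply to the zeros of an $L$-function. Their interpolation formulas hold above the critical density and are redundant. To our knowledge, no analogue of (\ref{eqn:BRS}) was known for an $L$-function of degree greater than two.

We have two purposes. The first is to prove such an analogue for every Dirichlet series with leading coefficient $1$ and a functional equation of Riemann type. If $d$ is the degree and $q$ is the conductor, the nodes on the Fourier side are
\begin{align}
\label{eqn:nodes}
&\pm\xi_m,&&\xi_m=\frac{1}{4\pi}\log\Bigl(q\Bigl(\frac md\Bigr)^{d}\Bigr)&&(m\geq1),
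\end{align}
apart from finitely many (Theorem \ref{thm:main}). We do not assume an Euler product, the Ramanujan bound, or anything about the location or the multiplicities of the zeros.

The second purpose is to count the nodes exactly. We show that, for large $M$, there are $2M+1-\lfloor\re b\rfloor$ of them in $[-\xi_M,\xi_M]$, where $b$ is read off from the gamma factor and the poles. This number is also the dimension of the space of test functions which vanish at all the zeros, and whose Fourier transforms vanish at $\pm\xi_m$ for all $m>M$ (Corollary \ref{cor:unique}).

The generality has a price. Our test functions form a class of Gelfand--Shilov type, which is smaller than the class in (\ref{eqn:BRS}), and we do not give the exceptional nodes or the basis functions explicitly. For the Riemann zeta function and even test functions, the theorem of \cite{BRS} remains the stronger one.

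We now describe the proof. Let $\Theta$ be the inverse Mellin transform of the completed $L$-function. The main step is to expand holomorphic functions on the right half-plane in dilates of $\Theta$. If $\Theta$ is replaced by its leading term, this is the problem of writing a function as
\[
z^bP(z)+z^{-\bar b}Q(1/z)
\]
with periodic $P$ and $Q$. That problem underlies \cite{RV} and \cite{BRS}. Its obstructions are controlled by a theorem of Knopp and Mawi \cite{KM}, and its algebraic index was recently computed by Hedenmalm \cite{Hed}. We show that it is a Fredholm problem on Banach spaces with the weight $e^{c/\re z}$. With this weight every dilation by a factor $v>1$ is negligible near the boundary. Hence all the Dirichlet coefficients beyond the first, and all the lower order terms of the gamma factor, together form a compact perturbation. This replaces both special features above. Operator perturbation was used earlier by Ramos and Sousa \cite{RS} to move the nodes of \cite{RV} slightly; our perturbation need not be small.

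The last step follows the contour integration of \cite{BRS}. In our case the Dirichlet series kernel is not known to converge anywhere, and we work with an asymptotic expansion in its place.

\subsection*{Notation}

The Fourier transform is $\hat f(\xi)=\int_\bR f(\tau)e^{-2\pi i\tau\xi}\,d\tau$. We write $s=\sigma+it$, and $\int_{(\sigma)}$ is the upward integral over a vertical line. The letter $C$ denotes positive constants which may change from line to line. All constants may depend on the $L$-function.

Let $\Omega=\{z\in\bC\mid\re z>0\}$. For $z\in\Omega$ we write $x=\re z$ and $\vartheta=\arg z$, and powers of $z$ are principal. We put
\[
H(z)=\max\Bigl\{\frac1{\re z},\frac1{\re(1/z)}\Bigr\}=\frac{\max\{|z|,|z|^{-1}\}}{\cos\vartheta}.
\]
Then $H(1/z)=H(z)$, we have $H(rz)\leq rH(z)$ for $r\geq1$, and the sets $\{H\leq C\}$ are compact. We denote by $\cP$ the space of holomorphic functions $\psi$ on $\Omega$ such that $\psi\ll H^N$ for some $N$. For $r>0$ we put $r^*=\max\{r,1/r\}$.

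\section{Main results}

This section contains the statements. The proofs occupy \S\S\ref{sec:prep}--\ref{sec:formula}.

\subsection{$L$-functions}

We consider a function $L$ satisfying the following conditions.
\begin{description}
\item[{\normalfont [L1]}] $L(w)=\sum_{n\geq1}a(n)n^{-w}$ converges absolutely in some half-plane, and $a(1)=1$.
\item[{\normalfont [L2]}] There is a nonempty finite product $\gamma(w)=Q_0^w\prod_j\Gamma(\lambda_jw+\mu_j)$ with $Q_0,\lambda_j>0$ and $\mu_j\in\bC$, such that $\Lambda=\gamma L$ is the quotient of an entire function of finite order by a polynomial.
\item[{\normalfont [L3]}] $\Lambda(w)=\omega\overline{\Lambda(1-\bar w)}$ with $|\omega|=1$.
\end{description}
Let $E$ be the monic polynomial whose zeros are the poles of $\Lambda$, with multiplicity. We put
\begin{align*}
&d=2\sum_j\lambda_j,&&q=(2\pi)^dQ_0^2\prod_j\lambda_j^{2\lambda_j},&
&b=\frac d4+\frac12+\deg E+\sum_j\Bigl(\mu_j-\frac12\Bigr).
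\end{align*}
Thus $d$ is the degree and $q$ is the conductor. We define $\xi_m$ by (\ref{eqn:nodes}).

Let $Z$ be the set of zeros of $\Lambda$. For $\rho\in Z$, let $n(\rho)$ be the multiplicity and put $\tau_\rho=(\rho-\frac12)/i$. We say that an entire function $f$ \emph{vanishes on $Z$} if $f^{(j)}(\tau_\rho)=0$ for all $\rho\in Z$ and $0\leq j<n(\rho)$.

\subsection{The interpolation formula}

Let $\cG_d$ be the space of continuous functions $f$ on $\bR$ such that
\begin{align*}
&f(\tau)\ll\exp(-\varepsilon|\tau|^{1/2}),&&\hat f(\xi)\ll\exp(-\varepsilon e^{2\pi|\xi|/d})
\end{align*}
for some $\varepsilon>0$. Its elements extend to entire functions. It contains every $f$ for which $\hat f$ is a compactly supported Gevrey function of order $2$.

\begin{thm}
\label{thm:main}
Let $L$ satisfy {\normalfont [L1]}, {\normalfont [L2]} and {\normalfont [L3]}. There are a set $\cN\subset\bR$ which differs from $\{\pm\xi_m\mid m\geq1\}$ in finitely many points, functions $u_\xi$ $(\xi\in\cN)$ and $v_{\rho,j}$ $(\rho\in Z,\ 0\leq j<n(\rho))$ in $\cG_d$, and a sequence $t_n\to\infty$, with the following properties.

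\noindent (i) For every $f\in\cG_d$ and $\tau\in\bC$, we have
\[
f(\tau)=\sum_{\xi\in\cN}\hat f(\xi)u_\xi(\tau)
+\lim_{n\to\infty}\sum_{\substack{\rho\in Z\\ |\im\rho|<t_n}}\sum_{j<n(\rho)}f^{(j)}(\tau_\rho)v_{\rho,j}(\tau).
\]
The first series converges absolutely.

\noindent (ii) For all indices in the above ranges, we have
\begin{align*}
&\hat u_\xi(\xi')=\delta_{\xi,\xi'},&&u_\xi^{(j')}(\tau_{\rho'})=0,\\
&\hat v_{\rho,j}(\xi')=0,&&v_{\rho,j}^{(j')}(\tau_{\rho'})=\delta_{\rho,\rho'}\delta_{j,j'}.
\end{align*}

\noindent (iii) For every sufficiently large integer $M$, the set $\cN\cap[-\xi_M,\xi_M]$ has exactly $2M+1-\lfloor\re b\rfloor$ elements.
\end{thm}

The samples on $\cN$ satisfy no condition other than their rate of decay.

\begin{thm}
\label{thm:free}
The map $f\mapsto(\hat f(\xi))_{\xi\in\cN}$ is a bijection from the space of $f\in\cG_d$ vanishing on $Z$ onto the space of sequences which are $O(\exp(-\varepsilon e^{2\pi|\xi|/d}))$ for some $\varepsilon>0$.
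\end{thm}

Both theorems are proved in \S\ref{subsec:proof}.

\begin{cor}
\label{cor:unique}
(i) If $f\in\cG_d$ vanishes on $Z$ and $\hat f$ vanishes on $\cN$, then $f=0$. This fails if any one of the vanishing conditions is omitted.

\noindent (ii) Let $M$ be a sufficiently large integer. The functions $f\in\cG_d$ which vanish on $Z$ and satisfy $\hat f(\pm\xi_m)=0$ for all $m>M$ form a space of dimension $2M+1-\lfloor\re b\rfloor$.
\end{cor}
\begin{proof}
Part (i) is immediate from Theorem \ref{thm:main} (i) and (ii). By the same statements, the functions $u_\xi$ with $|\xi|\leq\xi_M$ form a basis of the space in part (ii). Their number is given by Theorem \ref{thm:main} (iii).
\end{proof}

\subsection{Examples}

The conditions [L1]--[L3] hold for every element of positive degree in the Selberg class. They also hold for the standard $L$-function of a unitary cuspidal automorphic representation of $GL(n)$ over a number field. For a Hecke--Maass cusp form of level one, we have $\xi_m=(2\pi)^{-1}\log(m/2)$.

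For the Dedekind zeta function of a field of degree $n$ with discriminant $D$ and $r_1$ real places, we have $d=n$, $q=|D|$ and $b=\frac52-\frac{r_1}4$. For the Riemann zeta function this gives $\xi_m=(4\pi)^{-1}\log m$, and the number in Theorem \ref{thm:main} (iii) is $2M-1$. This agrees with (\ref{eqn:BRS}), since $\xi_1=-\xi_1$.

\subsection{Expansions in dilates of the theta function}

We put $h=dq^{-1/d}$, so that $e^{4\pi\xi_m/d}=m/h$, and define
\begin{align*}
&\Xi(s)=(E\Lambda)\Bigl(\frac12+\frac{2s}d\Bigr),&
&\Theta(z)=\frac1{2\pi i}\int_{(0)}\Xi(s)z^{-s}\,ds\quad(z\in\Omega).
\end{align*}
We shall see in \S\ref{subsec:theta} that $\Theta_r(z)=\Theta(rz)$ belongs to $\cP$ for each $r>0$. The following proposition is the heart of the paper. It is proved in \S\ref{subsec:nodes}.

\begin{prop}
\label{prop:expansion}
There are a set $R\subset(0,\infty)$ which differs from $\{(m/h)^{\pm1}\mid m\geq1\}$ in finitely many points, and linear functionals $\alpha_r$ $(r\in R)$ on $\cP$, with the following properties.

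\noindent (i) For every $\varepsilon>0$ there is $c>0$ such that
\begin{align*}
&|\alpha_r(\psi)|\ll_\varepsilon e^{\varepsilon\sqrt{r^*}}\sup_\Omega|\psi|e^{-cH}&&(r\in R,\ \psi\in\cP).
\end{align*}
(ii) $\psi(z)=\sum_{r\in R}\alpha_r(\psi)\Theta(rz)$ for $\psi\in\cP$ and $z\in\Omega$.

\noindent (iii) $\alpha_r(\Theta_{r'})=\delta_{r,r'}$ for $r,r'\in R$.

\noindent (iv) For large integers $M$, the set $R\cap[h/M,M/h]$ has $2M+1-\lfloor\re b\rfloor$ elements.
\end{prop}

\section{Preparation}
\label{sec:prep}

\subsection{Test functions}
\label{subsec:test}

For $f\in\cG_d$ we put $F(s)=f(2s/(id))$ and
\begin{align}
\label{eqn:change}
\varphi_F(r)=\frac1{2\pi i}\int_{(0)}F(s)r^{-s}\,ds=\frac d{4\pi}\hat f\Bigl(\frac{d\log r}{4\pi}\Bigr)\qquad(r>0).
\end{align}
This identifies $\cG_d$ with the space $\cG$ of entire functions $F$ such that
\begin{align*}
&F(it)\ll e^{-\varepsilon\sqrt{|t|}},&&\varphi_F(r)\ll e^{-\varepsilon\sqrt{r^*}}
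\end{align*}
for some $\varepsilon>0$. The points $\tau_\rho$ correspond to the zeros $s_\rho=\frac d2(\rho-\frac12)$ of $\Xi$.

\begin{lem}
\label{lem:test}
For $F\in\cG$ there are $C,\varepsilon>0$ such that
\[
|F(s)|\leq C\bigl(C(1+\sigma^2)\bigr)^{|\sigma|}e^{-\varepsilon\sqrt{|t|}}\qquad(s\in\bC).
\]
In particular, the integral in (\ref{eqn:change}) may be taken over any vertical line.
\end{lem}
\begin{proof}
We have $F(s)=\int_0^\infty\varphi_F(r)r^{s-1}dr$, and $\int_0^\infty e^{-\varepsilon\sqrt r}r^{\sigma-1}dr=2\Gamma(2\sigma)\varepsilon^{-2\sigma}$ for $\sigma>0$. This gives the estimate without its last factor.

For $\sigma\neq0$, we bound $\log|F(s)|$ by the Poisson integral of $\log|F|$ in the strip between the lines with real parts $0$ and $2\sigma$. Each line has harmonic measure $\frac12$ at $s$. By symmetry, the points $it'$ with $|t'|\geq|t|$ have harmonic measure at least $\frac14$. The assertion follows, with $\varepsilon$ replaced by $\varepsilon/4$.
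\end{proof}

\subsection{The completed $L$-function}

By [L3], the zeros of $E$ are symmetric under $w\mapsto1-\bar w$. Hence
\begin{align}
\label{eqn:FE}
\Xi(-s)=\omega_1\overline{\Xi(\bar s)},\qquad|\omega_1|=1.
\end{align}

\begin{lem}
\label{lem:kappa}
There are $A\neq0$, $\sigma_0>1+|b|$ and a locally finite complex measure $\kappa$ on $(1,\infty)$ such that $\int v^{-\sigma_0}d|\kappa|(v)\leq\frac12$ and
\[
\Xi(s)=A(\pi h)^{-s}\Gamma(s+b)\Bigl(1+\int v^{-s}\,d\kappa(v)\Bigr)\qquad(\sigma\geq\sigma_0).
\]
\end{lem}
\begin{proof}
By Stirling's formula, the logarithm of $(E\gamma)(\frac12+\frac{2s}d)$ is
\[
s\log s-s-s\log(\pi h)+(b-\tfrac12)\log s+C_0+C_1s^{-1}+O(|s|^{-2})
\]
in a half-plane $\sigma\geq\sigma'>0$, with complex constants $C_0$, $C_1$. Enlarging $\sigma'$, we get
\[
(E\gamma)\bigl(\tfrac12+\tfrac{2s}d\bigr)=A(\pi h)^{-s}\Gamma(s+b)\bigl(1+C_2s^{-1}+O(|s|^{-2})\bigr)
\]
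with a holomorphic error term. By Mellin inversion, the last factor equals $1+\int_1^\infty g(v)v^{-s-1}dv$ for $\sigma>\sigma'$, where $g(v)\ll v^{\sigma'}$. We also have
\[
L\bigl(\tfrac12+\tfrac{2s}d\bigr)=1+\sum_{n\geq2}a(n)n^{-1/2}(n^{2/d})^{-s}.
\]
The product of these two factors has the required form, with $\kappa$ given by multiplicative convolution. The bound $\frac12$ holds for large $\sigma_0$ by dominated convergence.
\end{proof}

\begin{lem}
\label{lem:Xi}
(i) In each vertical strip, $\Xi(s)\ll(1+|t|)^Ce^{-\pi|t|/2}$ for some $C$.

\noindent (ii) There is $C$ such that, for $|\sigma|\geq\sigma_0$,
\[
C^{-|\sigma|}|s|^{|\sigma|-C}e^{-\pi|t|/2}\leq|\Xi(s)|\leq(C|\sigma|)^{|\sigma|}|s|^{-2}.
\]
(iii) For large integers $n$ there are $T_n\in(n,n+1)$ such that $|\Xi(\sigma\pm iT_n)|\geq n^{-C}e^{-\pi n/2}$ for $|\sigma|\leq\sigma_0$.
\end{lem}
\begin{proof}
By (\ref{eqn:FE}), it suffices to prove (ii) for $\sigma\geq\sigma_0$. There it follows from Lemma \ref{lem:kappa} and
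\begin{align*}
&|\Gamma(s+b)|\asymp|s|^{\sigma+\re b-1/2}e^{-\sigma-t\arg s},&&|\Gamma(s+b+2)|\leq\Gamma(\sigma+\re b+2).
\end{align*}
The first of these relations also gives (i) on each line with $|\sigma|\geq\sigma_0$. Since $\Xi$ has finite order, the Phragm\'en--Lindel\"of theorem applied to $\Xi(s)\cos(\pi s/2)$ gives (i) in general.

For (iii) we use the minimum modulus theorem \cite[Chapter I, Theorem 11]{Levin}. It says that if $g$ is holomorphic on $|s|\leq2eR_0$, $g(0)=1$ and $0<\eta<1$, then
\[
\log|g(s)|\geq-\bigl(2+\log\tfrac{3e}{2\eta}\bigr)\log\max_{|s'|\leq2eR_0}|g(s')|
\]
for $|s|\leq R_0$, outside discs whose radii have sum at most $4\eta R_0$. Take $R_0=2\sigma_0+1$, $\eta=1/(16R_0)$ and
\[
g(s)=\frac{Y(\sigma_0+in+s)}{Y(\sigma_0+in)},\qquad Y(s)=\Xi(s)\overline{\Xi(\bar s)}.
\]
By (i) and (ii), the maximum of $|g|$ is at most $n^C$. The diameters of the discs have sum at most $\frac12$, so for some $T_n\in(n,n+1)$ we have $|Y(\sigma+iT_n)|\geq n^{-C}e^{-\pi n}$ for all $|\sigma|\leq\sigma_0$. Together with (i), this bounds both factors of $Y$ from below.
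\end{proof}

\subsection{The theta function}
\label{subsec:theta}

By Lemma \ref{lem:Xi} (i), the integral defining $\Theta$ converges on $\Omega$, and its path may be moved to $(\sigma_0)$. Lemma \ref{lem:kappa} and (\ref{eqn:FE}) give
\begin{align}
\label{eqn:theta}
&\Theta(z/h)=A(\pi z)^b\Bigl(e^{-\pi z}+\int v^be^{-\pi vz}\,d\kappa(v)\Bigr),&
&\Theta(1/z)=\omega_1\overline{\Theta(\bar z)}.
\end{align}
For $v\geq1$ we have $v^{|b|+\sigma_0}e^{-\pi(v-1)x}\ll H(z)^{|b|+\sigma_0}$. Hence there is $N_0>0$ such that, for $r\geq1$,
\begin{align}
\label{eqn:theta_bound}
&\Theta(rz)\ll(rH(z))^{N_0}e^{-\pi hr\re z},&&\Theta(z/r)\ll(rH(z))^{N_0}e^{-\pi hr\re(1/z)}.
\end{align}
In particular $\Theta_r\in\cP$. By Mellin inversion and Cauchy's theorem,
\begin{align}
\label{eqn:mellin}
\int_0^{\infty e^{i\vartheta}}\Theta(rz)z^{s-1}\,dz=r^{-s}\Xi(s)\qquad(s\in\bC,\ r>0,\ |\vartheta|<\pi/2).
\end{align}

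\begin{lem}
\label{lem:measure}
Let $\nu$ be a complex measure on $\Omega$ with $\int e^{cH}d|\nu|<\infty$ for some $c>0$. Then $\int z^{-s}d\nu(z)$ is entire, the function
\[
F_\nu(s)=\Xi(s)\int z^{-s}\,d\nu(z)
\]
belongs to $\cG$, and $\varphi_{F_\nu}(r)=\int\Theta_r\,d\nu$.
\end{lem}
\begin{proof}
The integral is entire because $|z^{-s}|\leq H(z)^{|\sigma|}e^{\pi|t|/2}$. We use the inequality
\[
e^{-y/H}\leq e^{cH/2}e^{-\sqrt{2cy}}\qquad(y\geq0).
\]
Since $\frac\pi2-|\vartheta|\geq\cos\vartheta\geq1/H(z)$, Lemma \ref{lem:Xi} (i) gives $\Xi(it)z^{-it}\ll(1+|t|)^Ce^{-|t|/H(z)}$. This yields the decay of $F_\nu(it)$, and justifies the formula for $\varphi_{F_\nu}$ by Fubini's theorem. The decay of $\varphi_{F_\nu}$ follows from (\ref{eqn:theta_bound}), since $\re z$ and $\re(1/z)$ are at least $1/H(z)$.
\end{proof}

\section{Pairs of periodic functions}

This section is devoted to Proposition \ref{prop:expansion}. We put $k=2\re b$. Implied constants may depend on the parameter $c>0$.

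\subsection{Banach spaces}

Let $e_m(z)=e^{-\pi mz}$. We denote by $A_c$ the closed span of the $e_m$ with $m\geq1$ for the norm $\|P\|=\sup_\Omega|P(z)|e^{-c/x}$. Its elements are holomorphic functions $P=\sum_{m\geq1}p_me_m$ of period $2i$. Cauchy's inequality and Schwarz's lemma in the variable $e^{-\pi z}$ give
\begin{align}
\label{eqn:A}
&|p_m|\leq\|P\|e^{2\sqrt{\pi cm}},&&|P(z)|\ll\|P\|e^{c/x-\pi x}.
\end{align}
We also have $\|e_m\|=e^{-2\sqrt{\pi cm}}$. Hence $A_0=\bigcap_{c>0}A_c$ consists of the series with $p_m\ll_\varepsilon e^{\varepsilon\sqrt m}$ for every $\varepsilon>0$.

We put
\[
W_c(z)=\min\{|z|,|z|^{-1}\}^{k/2}e^{cH(z)},
\]
and denote by $B_c$ the completion of $\cP$ for the norm $\|\psi\|=\sup_\Omega|\psi|/W_c$. We have $W_c\gg e^{cH/2}$. The elements of $B_c$ are holomorphic functions with $\psi/W_c\to0$ as $H\to\infty$. We define
\[
T_c(P,Q)(z)=z^bP(z)+z^{-\bar b}Q(1/z)\qquad(P,Q\in A_c).
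\]
Note that $|z^b|\asymp|z|^{k/2}$. The substitution $z\to1/z$ preserves $W_c$, and interchanges $(P,b)$ with $(Q,\bar b)$.

Let
\[
\Delta(z)=\frac1{\re z}-\frac1{\re(1/z)}=\frac{1-|z|^2}x.
\]
For $|z|\leq1$ we have $W_c(z)=|z|^{k/2}e^{c/x}$ and $1\leq|z|^{-1}\leq1+\Delta(z)$. Therefore
\begin{align}
\label{eqn:gain}
|z|^{-k/2}e^{c/\re(1/z)}=|z|^{-k}e^{-c\Delta(z)}W_c(z)\ll e^{-c\Delta(z)/2}W_c(z)\qquad(|z|\leq1).
\end{align}
Since finite sums are mapped into $\cP$, it follows that $T_c\colon A_c^2\to B_c$ is a bounded operator.

\subsection{The estimate at the cusp}

By (\ref{eqn:gain}), the two terms of $T_c(P,Q)$ can cancel at full size only near the unit circle. We treat the ends $\pm i$ of this arc by rescaling and Liouville's theorem.

\begin{prop}
\label{prop:closed}
If $c/\pi+k/2\notin\bZ$, then $T_c$ has finite dimensional kernel and closed range.
\end{prop}
\begin{proof}
It suffices to show that a bounded sequence in $A_c^2$ whose image converges has a convergent subsequence \cite[Proposition 19.1.3]{Hor}. By Montel's theorem, we may assume that the sequence converges locally uniformly. Suppose it is not a Cauchy sequence. Taking differences and normalizing, we obtain $(P_n,Q_n)$ such that
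\[
\max\{\|P_n\|,\|Q_n\|\}=1,\qquad\|T_c(P_n,Q_n)\|\to0,
\]
and $P_n,Q_n\to0$ locally uniformly. We derive a contradiction, passing freely to subsequences. By symmetry we may assume $\|P_n\|=1$.

By periodicity, there is $z_n=x_n+iy_n$ with $|y_n|\leq1$ and $|P_n(z_n)|\geq\frac12e^{c/x_n}$. Locally uniform convergence and (\ref{eqn:A}) imply $x_n\to0$. We have $\Delta(z_n)\geq-x_n$. If $\Delta(z_n)\to\infty$, then $|z_n|<1$ for large $n$, and (\ref{eqn:gain}) gives
\[
|P_n(z_n)|e^{-c/x_n}\ll\|T_c(P_n,Q_n)\|+e^{-c\Delta(z_n)/2}\to0,
\]
which is false. Hence $\Delta(z_n)$ is bounded, and $1-y_n^2=O(x_n)$. Replacing $z_n$ by $z_n+2i$ if $y_n<0$, we have $z_n=i+O(x_n)$. Thus $\zeta_n=1/(z_n-i)$ satisfies $\re\zeta_n\to\infty$, and we may assume $\im\zeta_n/\re\zeta_n\to\eta\in\bR$.

Put
\[
g(\zeta)=\frac1{\re(\pm i+1/\zeta)}=\re\zeta+\frac{(\im\zeta)^2}{\re\zeta}.
\]
Then, locally uniformly in $u\in\bC$,
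\[
g(\zeta_n+u)-g(\zeta_n)\to(1-\eta^2)\re u+2\eta\im u=\re\bigl((1-i\eta)^2u\bigr).
\]
Hence we may assume that the functions
\begin{align*}
&e^{-cg(\zeta_n)}P_n\Bigl(i+\frac1{\zeta_n+u}\Bigr),&&e^{-cg(\zeta_n)}Q_n\Bigl(i+\frac1{\zeta_n+u}\Bigr)
\end{align*}
converge locally uniformly to entire functions $P_\infty(u)$ and $Q_\infty(u)$. With $\beta=c(1-i\eta)^2$, we have $|P_\infty(u)|\leq|e^{\beta u}|$ and $|P_\infty(0)|\geq\frac12$. By Liouville's theorem, $P_\infty$ is a nonzero multiple of $e^{\beta u}$.

Now fix $u$, and let $z=\pm i+1/\zeta$ with $\zeta=\zeta_n+u$. Then $z\to\pm i$ and
\[
\frac1z=\mp i+\frac1{\zeta\mp i}.
\]
Thus $H(z)=\max\{g(\zeta),g(\zeta\mp i)\}$, and so $W_c(z)\ll e^{cg(\zeta_n)}$. We multiply $T_c(P_n,Q_n)(z)$ by $e^{-cg(\zeta_n)}$, use the period $2i$, and let $n\to\infty$. This gives
\[
e^{\pm\pi ib/2}P_\infty(u)+e^{\mp\pi i\bar b/2}Q_\infty(u\mp i)=0.
\]
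Eliminating $Q_\infty$, we get $P_\infty(u+2i)=e^{-\pi ik}P_\infty(u)$, that is, $\beta/\pi+k/2\in\bZ$. In particular $\beta$ is real, so $\eta=0$ and $\beta=c$. This contradicts the assumption on $c$.
\end{proof}

\subsection{The index}

For $P,Q\in A_0$ we put $J(P,Q)(z)=P(z)+z^{-k}Q(1/z)$, so that $T_c(P,Q)=z^bJ(P,Q)$. The next lemma restates known results.

\begin{lem}
\label{lem:known}
(i) The subspace $\cP\cap\ran J$ has finite codimension in $\cP$.

\noindent (ii) $\dim\ker J-\dim\bigl(\cP/(\cP\cap\ran J)\bigr)=\lfloor k/2\rfloor-1$.
\end{lem}
\begin{proof}
We identify $\Omega$ with the upper half-plane by $z\mapsto iz$. Knopp and Mawi \cite{KM} proved the following for a cofinite Fuchsian group with cusps, any real weight $k$ and any unitary multiplier system: the first cohomology with coefficients in $\cP$ has the same dimension as the space of cusp forms of weight $2-k$ with the conjugate multiplier system. In particular, it is finite dimensional.

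Let $(\iota\psi)(z)=z^{-k}\psi(1/z)$, and let $\epsilon=\pm1$. The theta group modulo $\pm1$ is the free product of the groups generated by $z\mapsto z+2i$ and $z\mapsto1/z$. We let these generators act on $\cP$ by translation and by $-\epsilon\iota$. This is an action of weight $k$ with a unitary multiplier system. Each $\psi_\epsilon\in\cP$ with $\iota\psi_\epsilon=\epsilon\psi_\epsilon$ defines a cocycle whose values at the two generators are $0$ and $\psi_\epsilon$. It is a coboundary exactly when $\psi_\epsilon=P_\epsilon+\epsilon\iota P_\epsilon$ for a periodic $P_\epsilon\in\cP$. Hence, subject to finitely many linear conditions, every $\psi\in\cP$ can be written as
\[
\psi=\psi_++\psi_-=(P_++P_-)+\iota(P_+-P_-).
\]
A periodic element of $\cP$ is a series $\sum_{m\geq0}p_me_m$ with polynomially bounded coefficients. Requiring the two constant terms to vanish increases the codimension by at most $2$. This proves (i).

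Hedenmalm \cite[\S2.4 and Theorem 2.4.1]{Hed} studies the map $(p_0,P,Q)\mapsto p_0+J(P,Q)$ on $\bC\oplus A_0^2$. He proves that its kernel has dimension $\max\{0,\lfloor k/2\rfloor\}$, and that its range meets $\cP$ in a subspace of codimension $\max\{0,-\lfloor k/2\rfloor\}$. Omitting $p_0$ lowers the difference of these numbers by one, which gives (ii).
\end{proof}

The exact value in part (ii) is needed only for counting the nodes.

\begin{prop}
\label{prop:index}
There is $c_1>0$ such that $T_c$ is a Fredholm operator of index $\lfloor k/2\rfloor-1$ for $0<c\leq c_1$.
\end{prop}
\begin{proof}
Proposition \ref{prop:closed} applies to all small $c>0$. Multiplication by $z^b$ is a bijection of $\cP$. So, by Lemma \ref{lem:known} (i), the closed subspace $\ran T_c$ contains a fixed subspace of finite codimension in $\cP$. Since $\cP$ is dense in $B_c$, the operator $T_c$ is Fredholm. Its cokernel is isomorphic to $\cP/(\cP\cap\ran T_c)$, and has bounded dimension.

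The spaces $\ker T_c$ and $\cP\cap\ran T_c$ decrease as $c$ decreases, so they are constant on some interval $(0,c_1]$. For such $c$ we have $\ker T_c=\ker J$. If $\psi\in\cP\cap\ran T_c$, then $\psi$ has a preimage for each parameter in $(0,c_1]$. These preimages differ by elements of $\ker J$, so they lie in $A_0^2$. Thus $\cP\cap\ran T_c=z^b(\cP\cap\ran J)$, and Lemma \ref{lem:known} (ii) gives the index.
\end{proof}

\subsection{The compact perturbation}

With the measure $\kappa$ of Lemma \ref{lem:kappa}, we put
\begin{align*}
&(\cK P)(z)=\int v^bP(vz)\,d\kappa(v),&&(\cK'Q)(z)=\int v^{\bar b}Q(vz)\,d\bar\kappa(v),
\end{align*}
and
\[
S_c(P,Q)(z)=z^b(P+\cK P)(z)+z^{-\bar b}(Q+\cK'Q)(1/z).
\]
The functions $\cK P$ and $\cK'Q$ need not be periodic. By (\ref{eqn:theta}), we have
\begin{align}
\label{eqn:S}
&S_c(e_m,0)=\frac{\Theta_{m/h}}{A(\pi m)^b},&&S_c(0,e_m)=\frac{\Theta_{h/m}}{\omega_1\bar A(\pi m)^{\bar b}}.
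\end{align}

\begin{prop}
\label{prop:compact}
The operator $S_c-T_c\colon A_c^2\to B_c$ is compact. Hence $S_c$ is Fredholm of index $\lfloor k/2\rfloor-1$ for $0<c\leq c_1$.
\end{prop}
\begin{proof}
By symmetry it suffices to consider $P\mapsto z^b\cK P$. Let $\|P\|\leq1$. By (\ref{eqn:A}), we have $(\cK P)(z)\ll e^{c/x}\delta(x)$, where
\[
\delta(x)=\int v^{k/2}\exp\Bigl(-\frac cx\Bigl(1-\frac1v\Bigr)-\pi vx\Bigr)\,d|\kappa|(v).
\]
The exponential is at most $1$, and for $v\geq2$ it is at most $e^{-\sqrt{2\pi cv}}$. It tends to $0$ as $x\to0$ for each $v>1$. By dominated convergence, $\delta$ is bounded and $\delta(x)\to0$ as $x\to0$.

If $|z|\leq1$, then $H(z)=1/x$ and $z^b(\cK P)(z)\ll\delta(x)W_c(z)$. If $|z|\geq1$, then $H(z)=1/x+\Delta(1/z)$, and (\ref{eqn:gain}) at the point $1/z$ gives
\[
z^b(\cK P)(z)\ll\delta(x)e^{-c\Delta(1/z)/2}W_c(z).
\]
Hence $z^b\cK P/W_c$ is bounded and tends to $0$ as $H\to\infty$, uniformly in $P$. Finite sums are mapped into $\cP$ by (\ref{eqn:S}), so the operator takes values in $B_c$. By Montel's theorem, the image of the unit ball is relatively compact.
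\end{proof}

\subsection{The choice of the nodes}
\label{subsec:nodes}

\begin{lem}
\label{lem:dense}
The functions $\Theta_r$ $(r>0)$ span a dense subspace of $B_c$.
\end{lem}
\begin{proof}
By the theorems of Hahn--Banach and Riesz, a continuous functional on $B_c$ is given by a measure $\nu$ with $\int W_c\,d|\nu|<\infty$. Suppose that it annihilates every $\Theta_r$. By Lemma \ref{lem:measure} we have $F_\nu=0$, so $\int z^{-s}d\nu(z)=0$ for all $s$. The case $s=0$ and the formula
\[
(1+z)^{-j}=\frac1{2\pi i}\int_{(1/2)}\frac{\Gamma(s)\Gamma(j-s)}{\Gamma(j)}z^{-s}\,ds\qquad(j\geq1)
\]
show that $\nu$ annihilates all polynomials in $y=(1-z)/(1+z)$.

We have $1-|y|^2\asymp1/H(z)$. Hence $\|y^n\|\ll e^{-c'\sqrt n}$ for some $c'>0$, and the Taylor series in $y$ of any $\psi\in\cP$ has polynomially bounded coefficients. This series therefore converges in $B_c$. Thus $\nu$ annihilates $\cP$, and the functional is zero.
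\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
Put $r_{\pm m}=(m/h)^{\pm1}$ for $m\geq1$. Dividing the Fourier coefficients of $P$ and $Q$ by the denominators in (\ref{eqn:S}), we identify $A_c^2$ with a space $X_c$ of sequences $\alpha=(\alpha_j)_{j\neq0}$. By (\ref{eqn:A}),
\begin{align}
\label{eqn:coeff}
|\alpha_j|\ll\|\alpha\|e^{4\sqrt{c|j|}}.
\end{align}
We have $(S_c\alpha)(z)=\sum_j\alpha_j\Theta(r_jz)$. Indeed, this holds for finite sequences, and both sides are continuous in $\alpha$ by (\ref{eqn:theta_bound}) and (\ref{eqn:coeff}).

Let $n_1$ and $n_2$ be the dimensions of the kernel and the cokernel of $S_{c_1}$. Choose $n_1$ indices such that no nonzero element of the kernel vanishes at all of them. We delete these indices, that is, we restrict to the sequences which vanish there. This makes $S_{c_1}$ injective without changing its range. By Lemma \ref{lem:dense}, there are $n_2$ numbers $r>0$ such that the functions $\Theta_r$ span a complement of this range. We adjoin one new index for each of them.

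In this way we obtain Banach spaces $X_c'$ and operators
\[
S_c'\colon X_c'\to B_c,\qquad S_c'\alpha=\sum_j\alpha_j\Theta_{r_j},
\]
and $S_{c_1}'$ is bijective. For $0<c\leq c_1$, the operator $S_c'$ is injective because $X_c'\subset X_{c_1}'$. By Proposition \ref{prop:compact}, the index of $S_c$ is $n_1-n_2$, so the index of $S_c'$ is $0$. Hence $S_c'$ has a bounded inverse.

By injectivity, the numbers $r_j$ attached to the indices now in use are distinct. Let $R$ be the set of these numbers. For $\psi\in\cP$, let $\alpha_{r_j}(\psi)$ be the $j$-th coordinate of $(S_c')^{-1}\psi$. It does not depend on $c\leq c_1$, since $S_{c_1}'$ is injective. Properties (ii) and (iii) hold by construction. Property (i) follows from (\ref{eqn:coeff}) with small $c$, together with $W_c\gg e^{cH/2}$. For large $M$, the number of points of $R$ in $[h/M,M/h]$ is $2M-n_1+n_2=2M+1-\lfloor k/2\rfloor$, which is (iv).
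\end{proof}

\section{The interpolation formula}
\label{sec:formula}

In this section we deduce the main theorems. We take $R$ and $\alpha_r$ as in Proposition \ref{prop:expansion}, and all sums over $r$ are restricted to $r\in R$.

\subsection{The basis functions}
\label{subsec:basis}

\begin{lem}
\label{lem:free}
Let $\beta_r\ll e^{-\varepsilon\sqrt{r^*}}$ $(r\in R)$ for some $\varepsilon>0$. Then
\[
F(s)=\Xi(s)\sum_r\beta_r\alpha_r(z^{-s})
\]
belongs to $\cG$, the quotient $F/\Xi$ is entire, and $\varphi_F(r)=\beta_r$ for $r\in R$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:expansion} (i), the functional $\psi\mapsto\sum_r\beta_r\alpha_r(\psi)$ on $\cP$ is bounded for the norm $\sup|\psi|e^{-cH}$ with some $c>0$. The functions $\psi e^{-cH}$ vanish at infinity on $\Omega$. Hence the functional is given by a measure $\nu$ with $\int e^{cH}d|\nu|<\infty$, and $F=F_\nu$. The assertion follows from Lemma \ref{lem:measure} and Proposition \ref{prop:expansion} (iii).
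\end{proof}

In particular, for $r\in R$ the function
\[
U_r(s)=\Xi(s)\alpha_r(z^{-s})
\]
belongs to $\cG$, is divisible by $\Xi$, and satisfies $\varphi_{U_r}(r')=\delta_{r,r'}$ on $R$.

Next let $\rho\in Z$ and $0\leq j<n(\rho)$. The functions $\Xi(s)/(s-s_\rho)^l$ with $1\leq l\leq n(\rho)$ belong to $\cG$. Indeed, they decay on the imaginary axis by Lemma \ref{lem:Xi} (i). For large $r^*$, we move the path in (\ref{eqn:change}) to $\sigma=\pm\sqrt{r^*}$, with the sign of $\log r$. Lemma \ref{lem:Xi} (ii) then bounds the integral by $O(e^{-\sqrt{r^*}})$.

A linear combination $Y$ of these functions satisfies $Y^{(j')}(s_{\rho'})=\delta_{\rho,\rho'}\delta_{j,j'}$ for all $\rho'\in Z$ and $0\leq j'<n(\rho')$. We subtract from $Y$ the function of Lemma \ref{lem:free} with $\beta_r=\varphi_Y(r)$. This gives $V_{\rho,j}\in\cG$ with
\begin{align*}
&V_{\rho,j}^{(j')}(s_{\rho'})=\delta_{\rho,\rho'}\delta_{j,j'},&&\varphi_{V_{\rho,j}}(r)=0\quad(r\in R).
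\end{align*}

\subsection{The kernel}

Fix $s_0\in\bC$ with $\Xi(s_0)\neq0$. From now on constants may depend on $s_0$. We put $\psi(z)=\Xi(s_0)z^{-s_0}$, $a_r=\alpha_r(\psi)=U_r(s_0)$ and $N=N_0+|s_0|$. Proposition \ref{prop:expansion} (i) gives
\begin{align}
\label{eqn:ar}
|a_r|(r^*)^{N_0}\ll_\varepsilon(r^*)^{-2}e^{\varepsilon\sqrt{r^*}}
\end{align}
for every $\varepsilon>0$, and we have $\sum_r(r^*)^{-2}<\infty$. For $M\geq1$ we define
\begin{align*}
&G_+=\sum_{r\geq1}a_r\Theta_r,&&G_-=\sum_{r<1}a_r\Theta_r,&&G_M=\sum_{r>M}a_r\Theta_r.
\end{align*}
By Proposition \ref{prop:expansion} (ii), we have $G_++G_-=\psi$.

\begin{lem}
\label{lem:G}
For every $\varepsilon>0$ we have, uniformly for $z\in\Omega$ and $M\geq1$,
\begin{align}
\label{eqn:Gpm}
&G_\pm(z)\ll_\varepsilon H(z)^N\exp\Bigl(\frac\varepsilon{\cos\vartheta}-\frac{\pi h}2\re(z^{\pm1})\Bigr),\\
\label{eqn:GM}
&G_M(z)\ll_\varepsilon H(z)^N\exp\Bigl(\frac\varepsilon{\cos\vartheta}+\varepsilon\sqrt M-\frac{\pi h}2Mx\Bigr).
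\end{align}
\end{lem}
\begin{proof}
We have $\varepsilon\sqrt r-\pi hrx/2\leq\varepsilon^2/(2\pi hx)$. Hence (\ref{eqn:theta_bound}) and (\ref{eqn:ar}) give
\[
G_\pm(z)\ll_\varepsilon H(z)^N\exp\Bigl(\frac\varepsilon{\re(z^{\pm1})}-\frac{\pi h}2\re(z^{\pm1})\Bigr)
\]
for every $\varepsilon>0$. If $|z|^{\pm1}\geq1$, then $\re(z^{\pm1})\geq\cos\vartheta$, and (\ref{eqn:Gpm}) follows. If $|z|^{\pm1}\leq1$, then $\re(z^{\pm1})\leq1$, and (\ref{eqn:Gpm}) follows from $G_\pm=\psi-G_\mp$ and the case already proved.

For (\ref{eqn:GM}) we use (\ref{eqn:ar}) with $\varepsilon/2$. If $\pi hx\sqrt M\geq\varepsilon$, then $\varepsilon\sqrt r/2\leq\pi hrx/2$ for $r>M$, and so $G_M\ll_\varepsilon H^Ne^{-\pi hMx/2}$. Otherwise $\pi hMx/2\leq\varepsilon\sqrt M/2$, and it suffices to note that
\[
|G_M|\leq|G_+|+\sum_{1\leq r\leq M}|a_r\Theta_r|\ll_\varepsilon H^N\bigl(e^{\varepsilon/\cos\vartheta}+e^{\varepsilon\sqrt M/2}\bigr).\qedhere
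\]
\end{proof}

As in Hecke's theory, we split the Mellin transform at the unit circle. For $|\vartheta|<\pi/2$ we define
\begin{align}
\label{eqn:D}
D(s)=\int_{e^{i\vartheta}}^{\infty e^{i\vartheta}}G_+(z)z^{s-1}dz-\int_0^{e^{i\vartheta}}G_-(z)z^{s-1}dz+\frac{\Xi(s_0)e^{i\vartheta(s-s_0)}}{s-s_0}.
\end{align}
Both integrals are entire by (\ref{eqn:Gpm}). Thus the only pole of $D$ is a simple pole at $s_0$, with residue $\Xi(s_0)$. By Cauchy's theorem and $G_++G_-=\psi$, the function $D$ does not depend on $\vartheta$. Integrating $\psi(z)z^{s-1}$ explicitly, we also get
\begin{align}
\label{eqn:D2}
D(s)=\pm\int_0^{\infty e^{i\vartheta}}G_\pm(z)z^{s-1}\,dz\qquad(\pm\sigma>N).
\end{align}
The next proposition shows that the Dirichlet series with coefficients $a_r$, which may diverge everywhere, are asymptotic expansions of $D/\Xi$. We put $\sigma_1=\sigma_0+N+1$.

\begin{prop}
\label{prop:kernel}
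Let $0<\varepsilon<1$.

\noindent (i) In each vertical strip, $D(s)\ll_\varepsilon\exp(-\pi|t|/2+\varepsilon\sqrt{|t|})$ as $|t|\to\infty$.

\noindent (ii) There is $C$, independent of $\varepsilon$, such that for $M\geq1$ the functions
\begin{align*}
&\frac{D(s)}{\Xi(s)}-\sum_{1\leq r\leq M}a_rr^{-s}\quad(\sigma\geq\sigma_1),&
&\frac{D(s)}{\Xi(s)}+\sum_{1/M\leq r<1}a_rr^{-s}\quad(\sigma\leq-\sigma_1)
\end{align*}
are $O_\varepsilon\bigl((C/M)^{|\sigma|}\exp(\varepsilon\sqrt{|t|}+\varepsilon\sqrt M)\bigr)$, uniformly in $s$ and $M$.
\end{prop}
\begin{proof}
We choose $\vartheta$ with $t\vartheta\geq0$ and put $\delta=\cos\vartheta$. Since $\frac\pi2-|\vartheta|\leq2\delta$, on the ray $z=ye^{i\vartheta}$ we have
\begin{align*}
&|z^s|\leq y^\sigma e^{-\pi|t|/2+2\delta|t|},&&H(z)\leq(y+y^{-1})/\delta,&&x=\delta y.
\end{align*}
For (i) we take $\delta=\sqrt{\varepsilon/|t|}$. Then (\ref{eqn:D}) and (\ref{eqn:Gpm}) give $D(s)\ll_\varepsilon|t|^C\exp(-\pi|t|/2+3\sqrt{\varepsilon|t|})$. Since $\varepsilon$ is arbitrary, this proves (i).

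Now let $\sigma\geq\sigma_1$. By (\ref{eqn:D2}), (\ref{eqn:mellin}) and (\ref{eqn:GM}),
\begin{align*}
&D(s)-\Xi(s)\sum_{1\leq r\leq M}a_rr^{-s}=\int_0^{\infty e^{i\vartheta}}G_M(z)z^{s-1}\,dz\\
&\ll_\varepsilon\exp\Bigl(-\frac{\pi|t|}2+2\delta|t|+\frac\varepsilon\delta+\varepsilon\sqrt M\Bigr)\,
\delta^{-2N}M^N\,\Gamma(\sigma+N)\Bigl(\frac{\pi hM\delta}2\Bigr)^{-\sigma}.
\end{align*}
We take $\delta=\min\{1,(\sigma+\sqrt{\varepsilon|s|})/|s|\}$. Then
\begin{align*}
&\delta|t|\leq\sigma+\sqrt{\varepsilon|s|},&&\varepsilon/\delta\leq1+\sqrt{\varepsilon|s|},&&\delta^{-1}\leq|s|/\sigma.
\end{align*}
Since $\Gamma(\sigma+N)\leq(C\sigma)^\sigma$, the bound becomes
\[
|s|^{\sigma+2N}e^{-\pi|t|/2}M^N(C/M)^\sigma\exp\bigl(3\sqrt{\varepsilon|s|}+\varepsilon\sqrt M\bigr).
\]
We divide by the lower bound of Lemma \ref{lem:Xi} (ii), and use $\sqrt{|s|}\leq\sigma+\sqrt{|t|}$. The remaining fixed powers of $|s|$ and $M$ are absorbed by the other factors. As $\varepsilon$ is arbitrary, we obtain the first estimate in (ii). The second is proved in the same way from $G_-$, after the substitutions $z\to1/z$ and $s\to-s$.
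\end{proof}

\subsection{Contour integration}
\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F\in\cG$, and take $s_0$ as in the previous subsection. We put
\[
I_\pm=\frac1{2\pi i}\int_{(\pm\sigma)}F(s)\frac{D(s)}{\Xi(s)}\,ds\qquad(\sigma\geq\sigma_1).
\]
By Lemma \ref{lem:test} and Proposition \ref{prop:kernel} (ii) with $M=1$ and small $\varepsilon$, these integrals converge absolutely and do not depend on $\sigma$. For general $M$ and every sufficiently small $\varepsilon>0$, the same results give
\[
I_+-\sum_{1\leq r\leq M}a_r\varphi_F(r)\ll_{\varepsilon,F}\Bigl(\frac{C_F\sigma^2}M\Bigr)^\sigma e^{\varepsilon\sqrt M},
\]
where $C_F$ is independent of $\varepsilon$, $\sigma$ and $M$. For large $M$ we take $\sigma=\sqrt{M/(eC_F)}$. The right-hand side is then $\exp(-\sqrt{M/(eC_F)}+\varepsilon\sqrt M)$, which tends to $0$ as $M\to\infty$ if $\varepsilon$ is small. Treating $I_-$ in the same way, we obtain
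\[
I_+-I_-=\sum_ra_r\varphi_F(r).
\]
This series converges absolutely by (\ref{eqn:ar}).

Next we integrate $FD/\Xi$ around the rectangle $|\sigma|\leq\sigma_1$, $|t|\leq T_n$. The integrals over the horizontal sides tend to $0$ by Lemma \ref{lem:test}, Lemma \ref{lem:Xi} (ii), (iii) and Proposition \ref{prop:kernel} (i). All zeros of $\Xi$ lie in $|\sigma|<\sigma_0$, and the residue at $s_0$ is $F(s_0)$. The residue at $s_\rho$ has the form $-\sum_{j<n(\rho)}c_{\rho,j}F^{(j)}(s_\rho)$, with numbers $c_{\rho,j}$ which do not depend on $F$. Hence
\[
F(s_0)=\sum_r\varphi_F(r)U_r(s_0)+\lim_{n\to\infty}\sum_{|\im s_\rho|<T_n}\sum_{j<n(\rho)}c_{\rho,j}F^{(j)}(s_\rho).
\]
Taking $F=V_{\rho,j}$, we find $c_{\rho,j}=V_{\rho,j}(s_0)$. The resulting formula also holds when $s_0=s_\rho$ is a zero of $\Xi$. Indeed, $V_{\rho,0}(s_\rho)=1$, and every other basis function vanishes at $s_\rho$.

Finally, we return to the variable $\tau$ by \S\ref{subsec:test}. We put
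\begin{align*}
&\cN=\Bigl\{\frac{d\log r}{4\pi}\Bigm|r\in R\Bigr\},&&t_n=\frac{2T_n}d,\\
&u_\xi(\tau)=\frac d{4\pi}U_{\exp(4\pi\xi/d)}\Bigl(\frac{id\tau}2\Bigr),&
&v_{\rho,j}(\tau)=\Bigl(\frac2{id}\Bigr)^jV_{\rho,j}\Bigl(\frac{id\tau}2\Bigr).
\end{align*}
The formula just proved is statement (i). Statement (ii) follows from \S\ref{subsec:basis}, and statement (iii) is Proposition \ref{prop:expansion} (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The map is injective by Theorem \ref{thm:main} (i), and surjective by Lemma \ref{lem:free}.
\end{proof}

\end{document}
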